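\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bbZ}{\mathbb Z}
\newcommand{\bbC}{\mathbb C}
\newcommand{\bbP}{\mathbb P}
\newcommand{\bbQ}{\mathbb Q}
\newcommand{\bbE}{\mathbb E}
\newcommand{\caH}{\mathcal H}
\newcommand{\e}{\mathrm e}
\newcommand{\one}{\mathbf 1}
\newcommand{\ue}{\mathbf e}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\br}{br}

\begin{document}

\title[The threshold for entanglement percolation]{Existence and size of the threshold for entanglement percolation in networks of pure states}
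\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider quantum networks in which neighbouring vertices of a graph share one copy of a pure entangled state. On every graph of bounded degree there is a positive amount of entanglement per link below which no protocol of local operations and classical communication creates long range entanglement. This settles the existence of a threshold in the entanglement percolation problem of Ac\'in, Cirac and Lewenstein. For qubit links on a tree we find the optimal threshold exactly: the critical concurrence is the inverse of the branching number. On $\bbZ^d$ it is of order $1/d$, whereas the reduction to bond percolation needs order $1/\sqrt d$. The main tool is a parity constraint that survives conditioning on measurement outcomes.
\end{abstract}

\maketitle

\section{Introduction}

This paper is about the entanglement that local measurements can induce between distant vertices of a quantum network. Each edge of a graph carries a pure state, shared by its two endpoints. In the basic case that state is
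\begin{equation}\label{eq:link}
\psi=\sqrt{1-p}\,\ket{00}+\sqrt p\,\ket{11},\qquad 0<p\le \tfrac12,
\end{equation}
with concurrence $c=2\sqrt{p(1-p)}$. The vertices may use local operations and classical communication (LOCC), and their aim is a Bell pair between two of them that lie far apart.

Ac\'in, Cirac and Lewenstein \cite{ACL} noted that each link can be turned into a Bell pair with probability $2p$. The aim is therefore reached when $2p$ exceeds the threshold of bond percolation. They also found that other protocols can succeed with weaker links. This raised the question of how weak the links may be when \emph{all} protocols are allowed; see the review \cite{P13}. To our knowledge it has remained open, even for the square lattice, whether any minimal amount of entanglement is needed. We give three answers:

\begin{enumerate}
\item On every graph of bounded degree, and for links of any dimension, a minimal amount is needed. Below it the entanglement produced by any protocol decays exponentially with the distance. This is Theorem \ref{thm:weak}.
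\item On every tree the optimal threshold is $c=1/\br$, where $\br$ is the branching number; see Theorem \ref{thm:tree}.
\item On $\bbZ^d$ the optimal threshold for $c$ is of order $1/d$; see Theorem \ref{thm:highd}.
\end{enumerate}

The method comes from work of De Roeck, Maes, Neto\v cn\'y and Sch\"utz \cite{DMNS} on a different subject, the Gibbs property of measurement outcomes in quantum spin systems. They expand the measured state in polymers around a product state. They also observe that a conserved parity forces a line between distant sites, and that the resulting non-locality of the outcomes is a form of entanglement. We use that mechanism both to limit all protocols and to construct a good one.

The next section spells out the results for the hypercubic lattice. Section \ref{sec:setup} has the definitions and Section \ref{sec:results} the theorems. Earlier work is discussed in Section \ref{sec:disc}. The proofs occupy Sections \ref{sec:weak}--\ref{sec:highd}, and an Appendix collects estimates on the oriented random walk.

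\section{Example: the hypercubic network}\label{sec:example}

Put the state \eqref{eq:link} on every edge of $\bbZ^d$, $d\ge2$. The protocol known as classical entanglement percolation tries to convert each link separately. It then joins the Bell pairs along a path by entanglement swapping. It works for $2p>p_c(\bbZ^d)$, where $p_c(\bbZ^2)=1/2$ and $p_c(\bbZ^d)\sim1/(2d)$; see \cite{Gr}. In terms of the concurrence this means $c>\sqrt3/2$ in the plane, and $c>(1+o(1))/\sqrt d$ for large $d$.

\begin{enumerate}
\item Our first result says that no protocol gives long range entanglement when
\begin{equation}\label{eq:lowerZd}
c<2\bigl((3/2)^{1/(2d-1)}-1\bigr).
\end{equation}
The right-hand side equals $0.289\ldots$ for $d=2$, and it always exceeds $0.4/d$. So the network, optimized over all protocols, has a phase transition in every dimension $d\ge2$.
\item In the other direction, let $a>2$ and let $d$ be large. For $c\ge a/d$ any two prescribed vertices can obtain a Bell pair, with a probability that is bounded below uniformly in their distance. At $c=a/d$ a single link yields a Bell pair only with probability of order $d^{-2}$, far below $p_c(\bbZ^d)$.
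\end{enumerate}

\section{Set-up}\label{sec:setup}

\subsection{Networks}
Let $G=(V,E)$ be a connected, locally finite graph. Each edge $e=\{w,w'\}$ carries a \emph{link}, which is a unit vector in a finite-dimensional space $\caH_{w,e}\otimes\caH_{w',e}$. We write it in Schmidt form and measure its strength in two ways:
\begin{equation}
\psi_e=\sum_i\sqrt{\lambda_i}\,\ket{ii},\qquad
p_e:=1-\max_i\lambda_i,\qquad c_e:=\Bigl(\sum_i\sqrt{\lambda_i}\Bigr)^2-1 .
\end{equation}
For the \emph{qubit link} \eqref{eq:link} these numbers are $p$ and $c$. A qubit link can be converted by LOCC into a Bell pair with probability $2p$ \cite{Vi}.

For a finite subgraph $\Lambda$, the vertex $w$ holds $\caH_w=\bigotimes_{e\ni w}\caH_{w,e}$. The state of the network is $\Psi=\bigotimes_e\psi_e$, a vector in $\caH=\bigotimes_w\caH_w$. All products here run over $\Lambda$.

\subsection{Protocols}
Fix a vertex $u$ and a nonempty target set $Z\subset V\setminus\{u\}$.

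\begin{definition}\label{def:protocol}
A \emph{separable protocol} from $u$ to $Z$ consists of a finite subgraph $\Lambda$ containing $u$ and a countable family of product operators on $\caH$,
\[
K_x=\bigotimes_w K_{x,w},\qquad \sum_xK_x^*K_x\le1 .
\]
The operator $K_{x,w}$ maps $\caH_w$ into $\bbC^2$ if $w=u$, into some finite-dimensional space if $w\in Z$, and into $\bbC$ otherwise.
\end{definition}

Every LOCC protocol that leaves a qubit at $u$ gives such a family. One lets $x$ be the complete list of outcomes, after measuring in some basis every system that is discarded. Ancillas, joint operations within a vertex and any number of adaptive rounds are thus included. For continuous outcomes the sums over $x$ become integrals.

Let $\rho_x$ be the unnormalized reduced density matrix of $K_x\Psi$ at $u$. The outcome $x$ has probability $\Tr\rho_x$, and the concurrence between $u$ and $Z$ is then $2\sqrt{\det\rho_x}/\Tr\rho_x$. The largest average concurrence is therefore
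\begin{equation}
L(u,Z):=\sup\sum_x2\sqrt{\det\rho_x}\;\le1,
\end{equation}
with the supremum over all separable protocols. This is a version of the localizable entanglement of \cite{VPC}.

We write $P(u,Z)$ for the supremum, over LOCC protocols on finite subgraphs, of the probability that $u$ ends up sharing an exact Bell pair with a vertex of $Z$. The outcomes must announce success and name that vertex. Clearly
\begin{equation}\label{eq:PL}
P(u,Z)\le L(u,Z).
\end{equation}
For $Z=\{v\}$ we write $P(u,v)$ and $L(u,v)$. The quantity $L$ also limits approximate protocols, since the average fidelity with a Bell pair is at most $(1+L(u,v))/2$. We prove all upper bounds for $L$ and all lower bounds for $P$.

\begin{remark}\label{rem:bad}
However weak the qubit links are, there is a positive probability to convert all links on a path from $u$ to $v$. So there is always an outcome with concurrence one, and decay can hold only on average.
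\end{remark}

\subsection{Thresholds}
Let $G$ be infinite, with the same qubit link on every edge, and put $Z_n(u)=\{w:\dist(u,w)\ge n\}$. We define
\begin{align*}
c_*(G)&:=\inf\bigl\{c:\ \inf\nolimits_n P(u,Z_n(u))>0\text{ for some }u\bigr\},\\
c_{**}(G)&:=\inf\bigl\{c:\ \inf\nolimits_{u\ne v}P(u,v)>0\bigr\}.
\end{align*}
The first threshold corresponds to the existence of an infinite cluster, the second to long range order between prescribed vertices. One has $c_*\le c_{**}$.

\section{Results}\label{sec:results}

The first theorem allows the links to differ from edge to edge and to have any dimension.

\begin{theorem}[Weak links]\label{thm:weak}
Let all degrees of $G$ be at most $\Delta$, where $\Delta\ge2$, and let $n=\dist(u,Z)$.
\begin{enumerate}
\item[(a)] If $p_e\le p$ for all $e$, then $L(u,Z)\le(2\e\Delta\sqrt p\,)^n$.
\item[(b)] If $c_e\le c$ for all $e$, and $\kappa:=2\bigl((1+c/2)^{\Delta-1}-1\bigr)<1$, then
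\[
L(u,Z)\le\frac{3\kappa^n}{1-\kappa}.
\]
\item[(c)] If $\Delta\le3$, then $L(u,Z)\le\frac43\sum_\gamma\prod_{e\in\gamma}c_e$. The sum is over the self-avoiding paths from $u$ that end at their first visit to $Z$.
\end{enumerate}
\end{theorem}

The entanglement entropy of a link, in natural units, is at least $p_e$. By part (a), links with entropy bounded by a constant smaller than $(2\e\Delta)^{-2}$ never give long range entanglement, whatever their dimension. Part (b) yields \eqref{eq:lowerZd}. The honeycomb lattice has connective constant $\sqrt{2+\sqrt2}$ \cite{DS}, so part (c) gives $c_*\ge0.541$ there.

On trees the threshold can be computed. Let $T$ be an infinite, locally finite tree with root $u$, and write $|w|=\dist(u,w)$. A \emph{cutset} is a finite set of vertices that meets every infinite self-avoiding path from $u$. The branching number is
\[
\br(T):=\sup\Bigl\{b\ge1:\ \inf_{\Pi\text{ cutset}}\ \sum_{w\in\Pi}b^{-|w|}>0\Bigr\}.
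\]
It does not depend on the root, and bond percolation on $T$ has threshold $1/\br(T)$ \cite{Ly}.

\begin{theorem}[Trees]\label{thm:tree}
Let every edge of $T$ carry a qubit link of concurrence $c$. If $c<1/\br(T)$, then $L(u,Z_n(u))\to0$. If $c>1/\br(T)$, then $\inf_nP(u,Z_n(u))>0$. Hence
\[
c_*(T)=1/\br(T).
\]
In particular $c_*=1/(\Delta-1)$ on the Bethe lattice of degree $\Delta$.
\end{theorem}

So on a tree the optimal threshold is that of bond percolation with parameter $c$, in place of $2p\approx c^2/2$. The protocol behind this uses the exponentially many vertices at distance $n$. The last theorem shows that the quadratic gain persists on lattices, and for prescribed endpoints.

\begin{theorem}[High dimensions]\label{thm:highd}
For every $a>2$ there is $d_0$ such that, for $d\ge d_0$ and qubit links on $\bbZ^d$ with $c\ge a/d$, one has $\inf_{u\ne v}P(u,v)>0$. Together with \eqref{eq:lowerZd} this gives
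\[
\frac{\log(3/2)}{d}\le c_*(\bbZ^d)\le c_{**}(\bbZ^d)\le\frac{2+o(1)}{d}.
\]
\end{theorem}

\section{Discussion}\label{sec:disc}

\subsection{Entanglement percolation}
The earlier results that we know of fall into four groups.\\[1mm]
\emph{Chains.} The optimal average concurrence is the product of the concurrences of the qubit links \cite{ACL,P08}. The argument uses that a single link separates the endpoints.\\[1mm]
\emph{Better protocols.} Classical entanglement percolation has been improved by lattice transformations \cite{ACL,P08,LWL}, by swaps on complex networks \cite{CC} and by multipartite measurements \cite{P10}. Concurrence percolation \cite{MGH} lowers the threshold on the Bethe lattice to $c=1/\sqrt{\Delta-1}$. These works bound the threshold from above. Theorem \ref{thm:tree} shows that the optimum on the Bethe lattice is the square of that value. A quadratic gain in another problem, the creation of fixed finite subgraphs in a large complete graph, was found in \cite{PLAC}.\\[1mm]
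\emph{Noisy links.} If a link is a mixture with a large separable component, comparison with subcritical percolation excludes long range entanglement; see \cite{RBH} for an argument of that type. An entangled pure state has no separable component.\\[1mm]
\emph{Many copies.} With unboundedly many copies of each link, the optimal rate is the minimal entropy of a cut \cite{HOW}. On a lattice it does not decay with distance. Thus a bound by the entanglement across a cut cannot give Theorem \ref{thm:weak}.

\subsection{Classical restrictions and induced entanglement}
In \cite{DMNS} the law of the outcomes of a single-site measurement is called a classical restriction. For weakly perturbed product ground states it is shown to be Gibbsian, by a polymer expansion that converges uniformly in the outcomes. That needs every outcome to overlap with the product state. Related expansions treat adaptive measurements at high temperature \cite{YL1} and, under a condition on the measurements, at short times \cite{YL2}. For random circuits a finite-time threshold for induced entanglement was predicted in \cite{BBA}.

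Remark \ref{rem:bad} rules out uniform control in our problem. We therefore expand the product of probability and concurrence. That product comes from an expression which is linear in two copies of the state, so we never divide by a probability. The parity under exchange of the two copies is conserved at every measured vertex, whatever the measurement. It forces a line from $u$ to $Z$, just as spin parity does in the Ising example of \cite{DMNS}. Two-copy formulas for the concurrence are standard \cite{MKB}, and the argument is a relative of disagreement percolation \cite{BM}.

The same Ising example suggests the protocol for Theorem \ref{thm:highd}. In \cite{DMNS} the non-locality is exhibited by conditioning on very improbable outcomes. We measure a parity at each vertex and show that the non-locality occurs with positive probability. The resulting classical problem is the decoding problem for cycle codes and toric codes \cite{DZ,DKLP}, and the condition $(\Delta-1)\,2\sqrt{p(1-p)}=1$ already appears in \cite{DZ}. We treat it by the second moment method for oriented paths \cite{CD,Si}. The order $1/d$ comes from using alternating paths, which are familiar from planted matchings \cite{DWXY}. For a related connection between measurement protocols and disordered Ising models, see \cite{Zhu}.

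\subsection{What is not decided}
We do not find the exact threshold on any lattice $\bbZ^d$, $d\ge2$, and we do not know whether $c_*=c_{**}$ there. The protocol of Section \ref{sec:highd} is not claimed to be computationally efficient. On $\bbZ^2$ one expects it to work above the Nishimori point $p\approx0.109$ \cite{DKLP,HPP}, which corresponds to $c\approx0.62$. We have no proof of that.

\section{Weak-link regime}\label{sec:weak}

We prove Theorem \ref{thm:weak}. A separable protocol is fixed throughout this section, and all vertices and edges belong to its subgraph $\Lambda$.

\subsection{Two copies}
For a vector $Y$ in the tensor square of a Hilbert space we use the norm
\[
\|Y\|_1:=\inf\Bigl\{\sum_k\|\xi_k\|\,\|\eta_k\|:\ Y=\sum_k\xi_k\otimes\eta_k\Bigr\}.
\]
It is the trace norm of $Y$, seen as a matrix between the two copies. For two-copy vectors $Y_e$ on different edges one has $\|\bigotimes_eY_e\|_1\le\prod_e\|Y_e\|_1$.

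Let $S_{w,e}$ exchange the two copies of $\caH_{w,e}$, and put $S_w=\prod_{e\ni w}S_{w,e}$. On $\caH\otimes\caH$ we define the linear map
\[
D_x:=\bigl(\bra{01}-\bra{10}\bigr)\,(K_x\otimes K_x),
\]
where the bra acts on the two copies of the output qubit at $u$. So $D_x$ takes values in the tensor square of the output space of $Z$.

\begin{lemma}\label{lem:two}
\begin{enumerate}
\item[(i)] $\|D_x(\Psi\otimes\Psi)\|_1=2\sqrt{\det\rho_x}$.
\item[(ii)] $\sum_x\|D_xY\|_1\le\|Y\|_1$ for all $Y\in\caH\otimes\caH$.
\item[(iii)] $D_xS_u=-D_x$, and $D_xS_w=D_x$ for $w\notin Z\cup\{u\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $\xi\in\caH$ write $K_x\xi=\ket0\,\xi_0+\ket1\,\xi_1$. Then
\[
D_x(\xi\otimes\eta)=\xi_0\otimes\eta_1-\xi_1\otimes\eta_0 .
\]

(i) The number $\det\rho_x$ is the Gram determinant of $\Psi_0,\Psi_1$. Neither side of (i) changes when a multiple of $\Psi_0$ is added to $\Psi_1$. So we may take these vectors orthogonal, and then both sides equal $2\|\Psi_0\|\|\Psi_1\|$.

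(ii) We have $\|D_x(\xi\otimes\eta)\|_1\le\|\xi_0\|\|\eta_1\|+\|\xi_1\|\|\eta_0\|\le\|K_x\xi\|\|K_x\eta\|$. By the Cauchy--Schwarz inequality the sum over $x$ is at most $\|\xi\|\|\eta\|$. The general case follows from the definition of the norm.

(iii) The operator $K_{x,w}\otimes K_{x,w}$ intertwines $S_w$ with the exchange of the two output spaces at $w$. On $\bbC\otimes\bbC$ that exchange is the identity. At $u$ it changes the sign of $\bra{01}-\bra{10}$.
\end{proof}

\subsection{Expansion over sets of edges}
Suppose that for every edge we have a splitting $\psi_e\otimes\psi_e=\sigma_e+\alpha_e$. Then
\[
\Psi\otimes\Psi=\sum_FY_F,\qquad Y_F:=\bigotimes_{e\in F}\alpha_e\otimes\bigotimes_{e\notin F}\sigma_e,
\]
where $F$ runs over all sets of edges. Let $A,N$ be disjoint sets of edges. Summing freely over the edges outside $A\cup N$ restores the vectors $\psi_e\otimes\psi_e$, which have norm one. Hence
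\begin{equation}\label{eq:resum}
\Bigl\|\sum_{F\supset A,\ F\cap N=\emptyset}Y_F\Bigr\|_1\le\prod_{e\in A}\|\alpha_e\|_1\prod_{e\in N}\|\sigma_e\|_1 .
\end{equation}

An \emph{exploration} is a deterministic rule that examines edges one at a time, each at most once, and learns whether they belong to $F$. At some point it stops and declares success or failure. Each decision depends only on the earlier answers. Its \emph{record} $(A,N)$ lists the examined edges inside and outside $F$.

\begin{lemma}\label{lem:explore}
Suppose that $D_xY_F=0$ for all $x$ whenever the exploration fails on $F$. Then
\[
\sum_x2\sqrt{\det\rho_x}\le\sum_{(A,N)\text{ successful}}\ \prod_{e\in A}\|\alpha_e\|_1\prod_{e\in N}\|\sigma_e\|_1 .
\]
\end{lemma}

\begin{proof}
The sets $F$ that produce the record $(A,N)$ are exactly those with $F\supset A$ and $F\cap N=\emptyset$. Group the terms of $\sum_FD_xY_F$ by their record and drop the failures. Then apply Lemma \ref{lem:two}(i),(ii) and \eqref{eq:resum}.
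\end{proof}

\subsection{The polymer at $u$ -- proof of Theorem \ref{thm:weak}(a)}
Let $\psi_e^0$ be a largest term in the Schmidt decomposition of $\psi_e$, so that $\|\psi_e-\psi_e^0\|\le\sqrt p$. We take
\[
\sigma_e=\psi_e^0\otimes\psi_e^0,\qquad
\alpha_e=(\psi_e-\psi_e^0)\otimes\psi_e+\psi_e^0\otimes(\psi_e-\psi_e^0).
\]
Then $\|\sigma_e\|_1\le1$ and $\|\alpha_e\|_1\le2\sqrt p$. Since $\psi_e^0$ is a product vector, $\sigma_e$ is invariant under the exchange at either end of $e$. The vector $\alpha_e=\psi_e\otimes\psi_e-\sigma_e$ is invariant under the simultaneous exchange at both ends.

Let $U$ be the set of vertices connected to $u$ by $F$. No edge of $F$ has exactly one end in $U$, so $\prod_{w\in U}S_w$ fixes $Y_F$. If $U\cap Z=\emptyset$, Lemma \ref{lem:two}(iii) gives $D_xY_F=-D_xY_F=0$.

We explore as follows, using a fixed order of the edges. Start with the vertex set $\{u\}$. Examine the first unexamined edge with exactly one end in the current set, and add its other end if the edge is in $F$. Declare success as soon as $n$ edges of $F$ have been found. Declare failure if we run out of edges before that. On failure $|U|\le n$, so $U\cap Z=\emptyset$, and Lemma \ref{lem:explore} applies.

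In a successful exploration every examined edge touches one of the first $n$ vertices of the growing set. So there are at most $\Delta n$ answers, and the record is determined by the positions of the $n$ positive ones. There are thus at most $\binom{\Delta n}{n}\le(\e\Delta)^n$ successful records, each of weight at most $(2\sqrt p)^n$. \qed

\subsection{Parity and lines -- proof of Theorem \ref{thm:weak}(b),(c)}
For $e=\{w,w'\}$ both $S_{w,e}$ and $S_{w',e}$ map $\psi_e\otimes\psi_e$ to the vector
\[
\zeta_e=\sum_{i,j}\sqrt{\lambda_i\lambda_j}\,\ket{ji}\otimes\ket{ij},\qquad\|\zeta_e\|_1\le1+c_e .
\]
We now take $\sigma_e=\frac12(\psi_e\otimes\psi_e+\zeta_e)$ and $\alpha_e=\frac12(\psi_e\otimes\psi_e-\zeta_e)$. The terms with $i=j$ cancel in $\alpha_e$, so
\begin{equation}
\|\sigma_e\|_1\le1+\frac{c_e}2,\qquad\|\alpha_e\|_1\le\sum_{i\ne j}\sqrt{\lambda_i\lambda_j}=c_e .
\end{equation}
Under the exchange at either end, $\sigma_e$ is even and $\alpha_e$ is odd. Hence $S_wY_F=(-1)^{\deg_Fw}\,Y_F$. Call $F$ \emph{admissible} if $\deg_Fu$ is odd and $\deg_Fw$ is even for all $w\notin Z\cup\{u\}$. By Lemma \ref{lem:two}(iii), $D_xY_F=0$ unless $F$ is admissible.

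\medskip
\emph{Part (b).} We explore by a walk that starts at $u$. At the current vertex, examine the unexamined incident edges in order until one is found in $F$, and move along it. Declare success on reaching $Z$, and failure if the walk gets stuck.

On an admissible $F$ the walk cannot get stuck. Indeed, every examined edge of $F$ has been traversed. The number of traversed edges at the current vertex is even if that vertex is $u$, and odd otherwise. In both cases an unexamined edge of $F$ remains at that vertex. So Lemma \ref{lem:explore} applies.

A successful walk has $l\ge n$ steps. Its record is determined by the numbers $j_1,\dots,j_l$ of edges rejected before each step. Here $j_1\le\Delta-1$. For $i\ge2$ we have $j_i\le\Delta-2$, since the edge of arrival has already been examined. Now
\[
\sum_{j=0}^{\Delta-2}c\,(1+c/2)^j=\kappa,\qquad\sum_{j=0}^{\Delta-1}c\,(1+c/2)^j=c+(1+c/2)\kappa\le3\kappa,
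\]
where we used $c\le\kappa<1$. The total weight is at most $\sum_{l\ge n}3\kappa^l$.

\medskip
\emph{Part (c).} Let $\Delta\le3$ and let $F$ be admissible. Outside $Z\cup\{u\}$ all degrees in $F$ are $0$ or $2$. So each edge of $F$ at $u$ starts a unique line, which we follow until it reaches $Z$ or returns to $u$. A returning line uses two edges at $u$. Hence the number $m$ of paths $\gamma$ as in the statement that lie in $F$ is $1$ or $3$, and these paths are edge-disjoint. In both cases $m-2\binom m3=1$. It follows that
\[
D_x(\Psi\otimes\Psi)=\sum_\gamma\ \sum_{F\supset\gamma}D_xY_F-2\sum_{\{\gamma_1,\gamma_2,\gamma_3\}}\ \sum_{F\supset\gamma_1\cup\gamma_2\cup\gamma_3}D_xY_F,
\]
with the second sum over edge-disjoint triples. Put $W=\sum_\gamma\prod_{e\in\gamma}c_e$. Lemma \ref{lem:two} and \eqref{eq:resum} with $N=\emptyset$ give $L\le W+W^3/3$. Since also $L\le1$, we get $L\le4W/3$. \qed

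\section{Networks on trees}\label{sec:tree}

We prove Theorem \ref{thm:tree}. Put $Z=Z_n(u)$, and let $T_w$ be the subtree formed by $w$ and its descendants.

\subsection{Below the threshold}
For $|w|<n$ let $L_w$ be the quantity $L(w,Z\cap T_w)$ computed in the network $T_w$; it is zero if $Z\cap T_w$ is empty. For $|w|=n$ put $L_w=1$.

\begin{proposition}\label{prop:rec}
If $|w|<n$, then $L_w\le c\sum_iL_i$, where $i$ runs over the children of $w$.
\end{proposition}

\begin{proof}
Fix a separable protocol on $T_w$. By measuring out unused links we may assume that its subgraph contains all of $T_w$ down to level $n$. The \emph{branch} $i$ consists of the link $\{w,i\}$ and the links in $T_i$. The state of the network is a product over the branches.

Fix an outcome $x$, which we suppress in the notation. Let $K$ be the operator at $w$, and let $K^{(i)}$ be the product of the operators in $T_i$. Apply $K^{(i)}$ to the state of branch $i$, and let $\varrho_i$ be the resulting unnormalized density matrix of the qubit that $w$ holds in this branch. Put $R=\bigotimes_i\varrho_i^{1/2}$. The output at $w$ is $\rho=KR^2K^*$. It has the same nonzero eigenvalues as $\tau:=RK^*KR$.

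Let $\tau_i$ be the marginal of $\tau$ on qubit $i$, and let $S^{(i)}$ exchange two copies of that qubit. The $S^{(i)}$ are commuting self-adjoint involutions, so $1-\prod_iS^{(i)}\le\sum_i(1-S^{(i)})$. Taking the trace against $\tau\otimes\tau$ gives $\det\rho\le\sum_i\det\tau_i$. Moreover $\tau_i=\varrho_i^{1/2}E_i\varrho_i^{1/2}$, where
\[
E_i:=\Tr_{\ne i}\bigl(R_iK^*KR_i\bigr)\ge0,\qquad R_i:=\bigotimes_{j\ne i}\varrho_j^{1/2}.
\]
Therefore
\begin{equation}\label{eq:sub}
\sqrt{\det\rho}\le\sum_i\sqrt{\det E_i\,\det\varrho_i}.
\end{equation}

As $x$ varies, the operators $E_i^{1/2}\otimes K^{(i)}$ form a separable protocol on branch $i$. Indeed, let $\xi$ be any vector of that branch and let $\Psi'$ be the state of the other branches. Then
\[
\sum_x\bigl\|(E_i^{1/2}\otimes K^{(i)})\,\xi\bigr\|^2=\sum_x\|K_x(\xi\otimes\Psi')\|^2\le\|\xi\|^2 .
\]
Write the link $\{w,i\}$ as $(A\otimes1)\Phi$, where $\Phi$ is a Bell pair and $A$ acts at $w$. Then $|\det A|=c$ and $\varrho_i=A\varrho_i'A^*$, where $\varrho_i'$ is computed with $\Phi$ in place of the link. Hence
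\[
\sum_x2\sqrt{\det E_i\det\varrho_i}=c\sum_x2\sqrt{\det\bigl(E_i^{1/2}\varrho_i'E_i^{1/2}\bigr)} .
\]
The last sum is the average concurrence that the branch protocol achieves when its first link is $\Phi$. If $|i|=n$, it is at most $1=L_i$. If $|i|<n$, the vertex $i$ can prepare $\Phi$ by itself and also play the part of $w$. That is a separable protocol on $T_i$, so the sum is again at most $L_i$. Summing \eqref{eq:sub} over $x$ finishes the proof.
\end{proof}

Let $\Pi$ be a cutset. By K\"onig's lemma, for large $n$ every path from $u$ to level $n$ meets $\Pi$. We iterate Proposition \ref{prop:rec}, and use $L_w\le1$ on reaching $\Pi$. This gives
\[
\limsup_{n\to\infty}L(u,Z_n(u))\le\sum_{w\in\Pi}c^{|w|}.
\]
For $c<1/\br(T)$ the infimum of the right-hand side over $\Pi$ is zero.

\subsection{Above the threshold}
Put $r=\sqrt{p/(1-p)}$. For $j\in\bbZ$ we define the pair of \emph{type} $j$ by
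\[
\phi_j=N_j^{-1/2}\bigl(r^{-j/2}\ket{00}+r^{j/2}\ket{11}\bigr),\qquad N_j=r^j+r^{-j}.
\]
A Bell pair has type $0$. A link has type $1$, and $N_1=2/c$. Suppose that a vertex holds one half of $\phi_j$ and one half of a link, and measures them in the Bell basis. After Pauli corrections the two remote halves are in the state $\phi_{j\pm1}$, with probability $N_{j\pm1}/(N_jN_1)$. This random walk of types was used for chains in \cite{P08}.

Let $c>1/\br(T)$. Choose an integer $M\ge2$ and a number $b<\br(T)$ such that $\beta:=c\cos(\pi/2M)$ satisfies $\beta b>1$. Call a pair \emph{live} if $|j|<M$, and put
\[
h(j)=\cos(\pi j/2M)/N_j\quad(|j|\le M),\qquad h_{\min}=\min_{|j|<M}h(j)>0 .
\]
Then $0\le h\le1/2$ and $h(\pm M)=0$. For $|j|<M$,
\begin{equation}\label{eq:eigen}
\sum_\pm\frac{N_{j\pm1}}{N_jN_1}\,h(j\pm1)=\beta\,h(j).
\end{equation}

The protocol runs from level $n$ to the root. Each vertex at level $n$ prepares a Bell pair locally. A vertex that holds a live pair passes one half to its parent by the measurement above. The parent keeps one of the live pairs that arrive, chosen uniformly at random, if there is any.

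Let $f_w$ be the expectation of $h/h_{\min}$ for the pair kept at $w$, counted as zero if there is none. Then $f_w\ge1$ at level $n$. By \eqref{eq:eigen}, the pair arriving from a child $i$ has expected $h/h_{\min}$ equal to $\beta f_i$. So it is live with probability at most $\beta f_i$. Arrivals from different children are independent. By Jensen's inequality, a live arrival of any given type is kept with probability at least $1/(1+\beta\sum_if_i)$. Hence
\begin{equation}\label{eq:cond}
f_w\ge\frac{\beta\sum_if_i}{1+\beta\sum_if_i}.
\end{equation}

Since $1<b<\br(T)$, the max-flow min-cut theorem gives a unit flow $\theta$ with $\theta(w)\le Cb^{-|w|}$; see \cite{Ly}. Being a unit flow means that $\theta\ge0$, $\theta(u)=1$ and $\theta(w)=\sum_i\theta(i)$. We keep only the vertices with $\theta>0$. For these $f_w>0$ by induction from level $n$. By \eqref{eq:cond} and the Cauchy--Schwarz inequality,
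\[
\frac{\theta(w)^2}{f_w}\le\theta(w)^2+\frac1\beta\sum_i\frac{\theta(i)^2}{f_i}.
\]
Iterating, and using that $\theta$ sums to one on each level, we find
\[
\frac1{f_u}\le\sum_{|w|\le n}\theta(w)^2\beta^{-|w|}\le C\sum_{l\ge0}(\beta b)^{-l}<\infty .
\]
The root shares a live pair with a vertex at level $n$ with probability at least $2h_{\min}f_u$. A live pair can be converted into a Bell pair with probability at least $r^{2M}$. Both factors are bounded below uniformly in $n$, which proves Theorem \ref{thm:tree}. \qed

\section{High-dimensional regime}\label{sec:highd}

\subsection{From a classical restriction to a Bell pair}
Consider a finite graph with the link \eqref{eq:link} on each edge, and two vertices $u\ne v$. Let $\bbP$ be the law of independent Bernoulli$(p)$ variables $\eta_e$. Then $\Psi=\sum_\eta\sqrt{\bbP(\eta)}\bigotimes_e\ket{\eta_e\eta_e}$. Put
\[
(\partial\eta)_w=\sum_{e\ni w}\eta_e\bmod2,
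\]
and let $\mu$ be the law of $\partial\eta$. It is the classical restriction of $\Psi$ to the parities of the vertices, and it is supported on configurations $s$ with even sum. We write $s^{uv}$ for $s$ flipped at $u$ and at $v$.

\begin{lemma}\label{lem:parity}
One has $P(u,v)\ge\sum_s\min\{\mu(s),\mu(s^{uv})\}$.
\end{lemma}

\begin{proof}
Every vertex computes the parity of its qubits coherently into an ancilla qubit. All vertices except $u$ and $v$ measure their ancilla. The outcome has exactly two completions with even sum, say $s$ and $s'=s^{uv}$. The unnormalized state is then
\begin{equation}\label{eq:cat}
\sqrt{\mu(s)}\,\ket{s_us_v}\otimes\xi+\sqrt{\mu(s')}\,\ket{s_u's_v'}\otimes\xi',
\end{equation}
where $\xi,\xi'$ are unit vectors of the link qubits.

We remove the link qubits one by one, without learning which term is present; compare \cite{WSHV,VPC}. Take a link qubit and consider the Bloch vectors of its marginals in $\xi$ and in $\xi'$. Measure it along an axis orthogonal to their difference. Each outcome has the same probability in $\xi$ as in $\xi'$. So the new state is again proportional to a vector of the form \eqref{eq:cat}, with the same coefficients and one qubit less.

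At the end the ancillas at $u$ and $v$ are in a pure state whose Schmidt weights are proportional to $\mu(s)$ and $\mu(s')$. Its conversion into a Bell pair contributes $2\min\{\mu(s),\mu(s')\}$ to the total success probability. It remains to sum over the unordered pairs $\{s,s'\}$.
\end{proof}

For a law $\bbQ$ of $\eta$ we put $\chi(\bbQ)=\sum_\eta\bbQ(\eta)^2/\bbP(\eta)$.

\begin{lemma}\label{lem:chi}
If the law of $\partial\eta$ under $\bbQ$ is invariant under $s\mapsto s^{uv}$, then $P(u,v)\ge1/(2\chi(\bbQ))$.
\end{lemma}

\begin{proof}
Call that law $\nu$, and put $m(s)=\min\{\mu(s),\mu(s^{uv})\}$. Since $\bbP>0$, the function $m$ is positive on the support of $\nu$. With sums over that support,
\[
1\le\sum_sm(s)\sum_s\frac{\nu(s)^2}{m(s)}\le2\sum_sm(s)\sum_s\frac{\nu(s)^2}{\mu(s)}\le2\chi(\bbQ)\sum_sm(s).
\]
The first step is Cauchy--Schwarz. The second uses $1/m(s)\le1/\mu(s)+1/\mu(s^{uv})$ and the invariance of $\nu$. The third is Cauchy--Schwarz on each set $\{\partial\eta=s\}$. Now apply Lemma \ref{lem:parity}.
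\end{proof}

\subsection{Alternating paths}
The oriented walk on $\bbZ^d$ takes each of the steps $\ue_1,\dots,\ue_d$ with probability $1/d$. Let $\pi_j$ be its law after $j$ steps, and put
\[
R_j=\sum_y\pi_j(y)^2,\qquad M_j=\max_y\pi_j(y),\qquad\one=(1,\dots,1).
\]
With $g=(1-p)/p\ge1$ we define
\begin{equation}\label{eq:q}
q:=\frac1d\Bigl(\sum_{j\text{ even}}R_j+g\sum_{j\text{ odd}}R_j\Bigr),\qquad j\ge0 .
\end{equation}

\begin{proposition}\label{prop:box}
Let $d\ge4$ and $q<1$. There is $\delta=\delta(d,p)>0$ with the following property. For every $y_0\in\bbZ^d$ and all sufficiently large $n$, the vertices $0$ and $y=n\one+y_0$ can obtain a Bell pair with probability at least $\delta$. They need only the links in the box with opposite corners $0$ and $y$.
\end{proposition}

\begin{proof}
1) \emph{The law $\bbQ$.} Let $\gamma$ be a uniformly chosen oriented path from $0$ to $y$, with edges $\gamma_1,\dots,\gamma_N$. For $k\in\{0,1\}$ define $\bbQ_k$ by setting $\eta_{\gamma_t}=t+k\bmod2$, with independent Bernoulli$(p)$ variables on the other edges of the box. Flipping $\eta$ along $\gamma$ exchanges the two constructions, and it flips $\partial\eta$ exactly at $0$ and $y$. So Lemma \ref{lem:chi} applies to $\bbQ=(\bbQ_0+\bbQ_1)/2$. By convexity it suffices to bound $\chi(\bbQ_k)$.

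\smallskip
2) \emph{The second moment.} Let $\gamma'$ be an independent copy of $\gamma$. An edge that lies on both paths has the same index $t$ on both, and hence the same prescribed value. In the second moment it contributes $1/p=1+g$ if that value is $1$, and $1/(1-p)=1+g^{-1}$ if it is $0$. Every other edge contributes one. Thus
\[
\chi(\bbQ_k)=\bbE\prod_{t=1}^N\bigl(1+g_t\,1[\gamma_t=\gamma_t']\bigr),
\]
where the sequence $(g_t)_{t\in\bbZ}$ alternates between $g$ and $g^{-1}$. Expanding the product gives
\begin{equation}\label{eq:chaos}
\pi_N(y)^2\,\chi(\bbQ_k)=\sum_{m\ge0}\ \sum_{1\le t_1<\dots<t_m\le N}g_{t_1}\cdots g_{t_m}\,W(t_1,\dots,t_m).
\end{equation}
Here $W$ is the probability that two independent oriented walks from $0$ share their edges at the times $t_1,\dots,t_m$ and are both at $y$ at time $N$.

\smallskip
3) \emph{The longest gap.} Put $t_0=0$, $t_{m+1}=N+1$ and $j_i=t_{i+1}-t_i-1$ for $0\le i\le m$. On the event defining $W$, the two walks make the same displacement during each of these $m+1$ gaps. Let $l$ be the index of a longest gap, so that $j_l+1\ge(N+1)/(m+1)$. Its displacement is determined by $y$, the other displacements and the directions of the shared steps. Summing over those gives
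\[
W\le M_{j_l}^2\prod_{i\ne l}\frac{R_{j_i}}d\le C_d^2\Bigl(\frac{m+1}{N+1}\Bigr)^{d-1}\prod_{i\ne l}\frac{R_{j_i}}d,
\]
where we used \eqref{eq:A1}.

\smallskip
4) \emph{The other gaps.} Fix $m$ and $l$. The gaps $j_0,\dots,j_{l-1}$ determine $t_1,\dots,t_l$, and the gaps $j_{l+1},\dots,j_m$ determine $t_{l+1},\dots,t_m$. We sum over all of them without constraint. For the first group we use
\[
g_{t_1}\cdots g_{t_l}\le g\prod_{i=0}^{l-1}\sqrt{g_{t_i}g_{t_{i+1}}}.
\]
The factor $\sqrt{g_{t_i}g_{t_{i+1}}}$ equals one if $j_i$ is even, and it is at most $g$ if $j_i$ is odd. By \eqref{eq:q} the first group contributes at most $gq^l$. In the same way the second group contributes at most $gq^{m-l}$. Summing over $l$ and $m$ in \eqref{eq:chaos}, we obtain
\[
\chi(\bbQ_k)\le\frac{C_d^2\,g^2}{(N+1)^{d-1}\pi_N(y)^2}\sum_{m\ge0}(m+1)^dq^m .
\]
The series converges. By \eqref{eq:A2} the denominator has a positive limit as $n\to\infty$, which does not depend on $y_0$. Lemma \ref{lem:chi} now gives the claim.
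\end{proof}

\subsection{Arbitrary endpoints -- proof of Theorem \ref{thm:highd}}
Let $c\ge a/d$. Then $g=4(1-p)^2/c^2\le4d^2/a^2$. We have $R_0=1$ and $R_1=1/d$, and $\sum_{j\ge2}R_j=O(d^{-2})$ by \eqref{eq:A3}. Hence
\[
q\le4/a^2+O(1/d),
\]
and $q<1$ for $d\ge d_0(a)$.

Let $u\ne v$. By the symmetries of the lattice we may assume that $u=0$ and $v_1\le-1$. Put $\one'=\one-2\ue_1$ and $z=n\one+n\one'+\ue_2$. For large $n$ we consider four boxes, each given by two opposite corners:
\[
\begin{array}{lll}
\Lambda_1:\ 0,\ \ n\one, &&\text{contained in }\{x_1\ge0,\ x_2\le n\},\\
\Lambda_2:\ n\one+\ue_2,\ \ z, &&\text{contained in }\{x_1\ge0,\ x_2>n\},\\
\Lambda_3:\ z-\ue_1,\ \ v+n\one'+\ue_2, &&\text{contained in }\{x_1<0,\ x_2>v_2+n\},\\
\Lambda_4:\ v+n\one',\ \ v, &&\text{contained in }\{x_1<0,\ x_2\le v_2+n\}.
\end{array}
\]
The boxes are disjoint. The second corner of each is joined by one edge to the first corner of the next. Up to reflections, their diagonals are $n\one$ or $n\one-v-\ue_1$. So for large $n$, Proposition \ref{prop:box} applies to all four.

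We run the four protocols and try to convert the three connecting links. These seven attempts use disjoint sets of links and are independent. If all succeed, entanglement swapping gives a Bell pair between $u$ and $v$. Therefore
\[
P(u,v)\ge(2p)^3\delta^4,
\]
and the right-hand side does not depend on $u$ and $v$. \qed

\appendix
\section{Estimates for the oriented walk}

One has $\pi_j(y)=d^{-j}j!/\prod_iy_i!$ when $y_i\ge0$ and $\sum_iy_i=j$. Clearly $R_j\le M_j$. The sequence $M_j$ is non-increasing, because $\pi_{j+1}$ is an average of translates of $\pi_j$. The maximum is attained when the $y_i$ are as equal as possible. Hence $M_j=j!/d^j$ for $j\le d$. Stirling's bounds $\sqrt{2\pi k}\,(k/\e)^k\le k!\le\e\sqrt k\,(k/\e)^k$ give
\[
M_{ld}=\frac{(ld)!}{(l!)^d\,d^{ld}}\le\e\sqrt{ld}\,(2\pi l)^{-d/2},\qquad l\ge1 .
\]
By monotonicity there is a constant $C_d$ with
\begin{equation}\label{eq:A1}
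M_j\le C_d\,(j+1)^{-(d-1)/2},\qquad j\ge0 .
\end{equation}
For fixed $y_0$, with $y=n\one+y_0$ and $N=\sum_iy_i$, Stirling's formula gives
\begin{equation}\label{eq:A2}
\lim_{n\to\infty}N^{(d-1)/2}\,\pi_N(y)=d^{d/2}(2\pi)^{-(d-1)/2}.
\end{equation}
Finally let $d\ge4$. We bound the terms with $3\le j<d$ by $M_3$, and those with $ld\le j<(l+1)d$ by $M_{ld}$. This yields
\begin{equation}\label{eq:A3}
\sum_{j\ge2}R_j\le\frac2{d^2}+d\cdot\frac6{d^3}+\e\,d^{3/2}(2\pi)^{-d/2}\sum_{l\ge1}l^{-3/2}=O(d^{-2}).
\end{equation}

\begin{thebibliography}{99}

\bibitem{ACL} A.~Ac\'in, J.~I.~Cirac and M.~Lewenstein, Entanglement percolation in quantum networks, \emph{Nature Phys.} 3 (2007), 256.

\bibitem{BBA} Y.~Bao, M.~Block and E.~Altman, Finite-time teleportation phase transition in random quantum circuits, arXiv:2110.06963.

\bibitem{BM} J.~van den Berg and C.~Maes, Disagreement percolation in the study of Markov fields, \emph{Ann. Probab.} 22 (1994), 749.

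\bibitem{CD} J.~T.~Cox and R.~Durrett, Oriented percolation in dimensions $d\ge4$: bounds and asymptotic formulas, \emph{Math. Proc. Cambridge Philos. Soc.} 93 (1983), 151.

\bibitem{CC} M.~Cuquet and J.~Calsamiglia, Entanglement percolation in quantum complex networks, \emph{Phys. Rev. Lett.} 103 (2009), 240503.

\bibitem{DZ} L.~Decreusefond and G.~Z\'emor, On the error-correcting capabilities of cycle codes of graphs, \emph{Combin. Probab. Comput.} 6 (1997), 27.

\bibitem{DKLP} E.~Dennis, A.~Kitaev, A.~Landahl and J.~Preskill, Topological quantum memory, \emph{J. Math. Phys.} 43 (2002), 4452.

\bibitem{DMNS} W.~De Roeck, C.~Maes, K.~Neto\v cn\'y and M.~Sch\"utz, Locality and nonlocality of classical restrictions of quantum spin systems with applications to quantum large deviations and entanglement, arXiv:1312.4782.

\bibitem{DWXY} J.~Ding, Y.~Wu, J.~Xu and D.~Yang, The planted matching problem: sharp threshold and infinite-order phase transition, \emph{Probab. Theory Related Fields} 187 (2023), 1.

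\bibitem{DS} H.~Duminil-Copin and S.~Smirnov, The connective constant of the honeycomb lattice equals $\sqrt{2+\sqrt2}$, \emph{Ann. of Math.} 175 (2012), 1653.

\bibitem{Gr} G.~Grimmett, \emph{Percolation}, 2nd ed., Springer, 1999.

\bibitem{HPP} A.~Honecker, M.~Picco and P.~Pujol, Universality class of the Nishimori point in the 2D $\pm J$ random-bond Ising model, \emph{Phys. Rev. Lett.} 87 (2001), 047201.

\bibitem{HOW} M.~Horodecki, J.~Oppenheim and A.~Winter, Quantum state merging and negative information, \emph{Comm. Math. Phys.} 269 (2007), 107.

\bibitem{LWL} G.~J.~Lapeyre, J.~Wehr and M.~Lewenstein, Enhancement of entanglement percolation in quantum networks via lattice transformations, \emph{Phys. Rev. A} 79 (2009), 042324.

\bibitem{Ly} R.~Lyons, Random walks and percolation on trees, \emph{Ann. Probab.} 18 (1990), 931.

\bibitem{MGH} X.~Meng, J.~Gao and S.~Havlin, Concurrence percolation in quantum networks, \emph{Phys. Rev. Lett.} 126 (2021), 170501.

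\bibitem{MKB} F.~Mintert, M.~Ku\'s and A.~Buchleitner, Concurrence of mixed multipartite quantum states, \emph{Phys. Rev. Lett.} 95 (2005), 260502.

\bibitem{P10} S.~Perseguers, D.~Cavalcanti, G.~J.~Lapeyre, M.~Lewenstein and A.~Ac\'in, Multipartite entanglement percolation, \emph{Phys. Rev. A} 81 (2010), 032327.

\bibitem{P08} S.~Perseguers, J.~I.~Cirac, A.~Ac\'in, M.~Lewenstein and J.~Wehr, Entanglement distribution in pure-state quantum networks, \emph{Phys. Rev. A} 77 (2008), 022308.

\bibitem{P13} S.~Perseguers, G.~J.~Lapeyre, D.~Cavalcanti, M.~Lewenstein and A.~Ac\'in, Distribution of entanglement in large-scale quantum networks, \emph{Rep. Prog. Phys.} 76 (2013), 096001.

\bibitem{PLAC} S.~Perseguers, M.~Lewenstein, A.~Ac\'in and J.~I.~Cirac, Quantum random networks, \emph{Nature Phys.} 6 (2010), 539.

\bibitem{RBH} R.~Raussendorf, S.~Bravyi and J.~Harrington, Long-range quantum entanglement in noisy cluster states, \emph{Phys. Rev. A} 71 (2005), 062313.

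\bibitem{Si} Ya.~G.~Sinai, A remark concerning random walks with random potentials, \emph{Fund. Math.} 147 (1995), 173.

\bibitem{VPC} F.~Verstraete, M.~Popp and J.~I.~Cirac, Entanglement versus correlations in spin systems, \emph{Phys. Rev. Lett.} 92 (2004), 027901.

\bibitem{Vi} G.~Vidal, Entanglement of pure states for a single copy, \emph{Phys. Rev. Lett.} 83 (1999), 1046.

\bibitem{WSHV} J.~Walgate, A.~J.~Short, L.~Hardy and V.~Vedral, Local distinguishability of multipartite orthogonal quantum states, \emph{Phys. Rev. Lett.} 85 (2000), 4972.

\bibitem{YL1} C.~Yin and A.~Lucas, Polynomial-time classical sampling of high-temperature quantum Gibbs states, arXiv:2305.18514.

\bibitem{YL2} C.~Yin and A.~Lucas, Heisenberg-limited metrology with perturbing interactions, arXiv:2308.10929.

\bibitem{Zhu} G.-Y.~Zhu, N.~Tantivasadakarn, A.~Vishwanath, S.~Trebst and R.~Verresen, Nishimori's cat: stable long-range entanglement from finite-depth unitaries and weak measurements, \emph{Phys. Rev. Lett.} 131 (2023), 200201.

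\end{thebibliography}

\end{document}
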